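# The entropy of the hyperspace: an exact formula, a zero–infinity law, and the set of values

Claude

*Autonomous unpublished manuscript*

**Abstract.** A homeomorphism $T$ of a compact metric space $X$ acts on the space $2^X$ of nonempty compact subsets. We prove that the topological entropy of this action is always $\lambda(T)\log 2$, where $\lambda(T)$ is a linear growth rate defined by orbits of points of $X$. We deduce a necessary and sufficient recurrence condition for the entropy to vanish. For minimal systems, we show that the only possible values are $0$ and $\infty$. For transitive subshifts, we show that every value in $[0,\infty]$ occurs.

## 1. Introduction

A *system* is a homeomorphism $T$ of a compact metric space $(X,d)$. It acts on $2^X$, which carries the Hausdorff metric. We write $h(2^X)$ for the topological entropy of this action. The general problem studied by Bauer and Sigmund [BS] and by Akin, Auslander and Nagar [AAN] is to read the dynamics of $2^X$ from that of $X$. We solve this problem for entropy.

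### Previous results

Bauer and Sigmund proved that $h_{\rm top}(T)>0$ implies $h(2^X)=\infty$. Glasner and Weiss [GW] completed the solution of the parallel problem for probability measures: there the induced entropy is $0$ or $\infty$ according as $h_{\rm top}(T)$ is zero or positive. They also showed that $2^X$ behaves differently, by constructing a minimal system of zero entropy with $h(2^X)>0$.

For systems of zero entropy the following was known.

* A homoclinic or heteroclinic orbit produces entropy $\log 2$ in $2^X$; see [KO], [LR], [AB].
* $h(2^X)\in\{0,\infty\}$ for homeomorphisms of the interval and the circle (Lampart and Raith [LR]) and of dendrites (Hernández and Méndez [HM]).
* On a Peano continuum, a wandering point forces $h(2^X)=\infty$, and polynomial entropy less than $1$ forces $h(2^X)=0$ (Lacerda and Romaña [LaR]).
* $h(2^X)=0$ if $T$ is distal (Naghmouchi [N]).

To our knowledge there was no general formula, no characterization of vanishing, and no description of the possible values, even for minimal systems.

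### New results

Call a finite set $F\subset X$ **$(n,\varepsilon)$-isolated** if every $x\in F$ has an integer time $t_x\in[0,n)$ such that
$$d(T^{t_x}x,T^{t_x}x')\ge\varepsilon\qquad\text{for all }x'\in F\setminus\{x\}.$$
This is Bowen's definition of a separated set with two quantifiers exchanged: one time must work against all the other points.

Let $D(n,\varepsilon)$ be the largest size of such a set. Splitting $F$ according to $t_x$ shows that $D(n,\varepsilon)$ is finite and subadditive in $n$. Define the **isolation rate**
$$\lambda(T)=\sup_{\varepsilon>0}\ \lim_{n\to\infty}\frac{D(n,\varepsilon)}{n}\in[0,\infty].$$

**Theorem A (formula).** *For every system, $h(2^X)=\lambda(T)\log 2$.*

Call $x$ *recurrent* if it lies in the closure of $\{T^nx:n\in\mathbb Z\setminus\{0\}\}$.

**Theorem B (vanishing).** *We have $h(2^X)=0$ if and only if the following holds for every system $(Y,S)$ and every $S$-invariant Borel probability measure $\mu$: for $\mu$-almost every $y$, all the points $(x,y)$ with $x\in X$ are recurrent under $T\times S$.*

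Let $w(T)\in\{0,1,2,\dots,\infty\}$ be the supremum of the sizes of finite sets of non-recurrent points in which no point lies in the orbit closure of another.

**Theorem C (zero–infinity law).** *If $(X,T)$ is minimal, then $h(2^X)\in\{0,\infty\}$. More generally, if the recurrent points have only countably many distinct orbit closures, then*
$$h(2^X)\in\{w(T)\log2,\ \infty\}.$$
*If there are only countably many recurrent points, then $h(2^X)=w(T)\log 2$.*

**Theorem D (values).** *For every $c\in[0,\infty]$ there is a transitive subshift $X\subset\{0,1\}^{\mathbb Z}$ with $h(2^X)=c$.*

In particular, the countability hypothesis in Theorem C cannot be dropped. Also, the value of the entropy is never by itself an obstruction in the problem, raised in [AAN, §6], of deciding which systems are hyperspaces.

Non-invertible continuous maps reduce to our setting. If $\hat X$ is the natural extension of $X$, then $2^{\hat X}$ is the natural extension of $2^X$ (see [AAN, §6]), so $h(2^X)=h(2^{\hat X})$. For example, the zero–infinity law holds for all minimal maps.

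Section 6 records a short counterexample to the conjecture on components stated in [AAN].

**Conventions.** Probability spaces are standard and completed. We use the Jankov–von Neumann theorem [K, 18.1]: a Borel subset of a product of standard Borel spaces has a universally measurable projection and a universally measurable section over it. On subshifts, $T$ is the shift and $d(x,x')=2^{-\min\{|n|:\,x_n\ne x'_n\}}$.

## 2. Stationary isolated sets

Let $(Y,\mu,S)$ be an invertible probability-preserving system. A **marking** is a finite list of measurable maps $\phi_i:B_i\to X$ with $B_i\subset Y$. Its **intensity** is $\sum_i\mu(B_i)$. Its **members** at $y$ form the indexed family
$$x_{i,n}(y)=T^{-n}\phi_i(S^ny),\qquad n\in\mathbb Z,\quad S^ny\in B_i .$$
They are equivariant: $T^mx_{i,n}(y)=x_{i,n-m}(S^my)$.

The marking is **discrete** if, for almost every $y$, no member lies in the closure of the members with other indices. In particular the members are then distinct. By equivariance it suffices to check this for members with $n=0$.

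**Lemma 2.1.** *$\lambda(T)$ is the supremum of the intensities of discrete markings.*

*Proof.* Given a discrete marking, let $B_i^\varepsilon$ be the set of $y\in B_i$ for which $x_{i,0}(y)$ is at distance at least $\varepsilon$ from all other members. The members $x_{i,n}(y)$ with $0\le n<N$ and $S^ny\in B_i^\varepsilon$ form an $(N,\varepsilon)$-isolated set. Integration gives
$$N\sum_i\mu(B_i^\varepsilon)\le D(N,\varepsilon).$$
Letting $N\to\infty$ and then $\varepsilon\to0$ bounds the intensity by $\lambda(T)$.

Conversely, fix $\varepsilon$ and put $m=D(1,\varepsilon)$. Let $Y_\varepsilon$ be the set of arrays $(y_{i,n})_{1\le i\le m,\,n\in\mathbb Z}$, with entries in $X\sqcup\{*\}$, such that
$$d(y_{i,n},T^{n-n'}y_{i',n'})\ge\varepsilon \tag{2.1}$$
whenever $(i,n)\ne(i',n')$ and neither entry is $*$. This set is compact and invariant under the shift $S$. The maps $\phi_i(y)=y_{i,0}$, defined on the clopen sets $B_i=\{y_{i,0}\neq *\}$, form a discrete marking for every invariant measure.

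An $(N,\varepsilon)$-isolated set gives a point of $Y_\varepsilon$: in column $n$, list the points $T^nx$ with $t_x=n$. Take isolated sets of maximal size, and let $\mu$ be a weak limit of the corresponding orbit averages over $[0,N)$. Then $\mu$ is invariant and $\sum_i\mu(B_i)=\lim_N D(N,\varepsilon)/N$. ∎

## 3. Proof of Theorem A

The nonempty subsets of an $(n,\varepsilon)$-isolated set are $(n,\varepsilon)$-separated in $2^X$. Hence $h(2^X)\ge\lambda(T)\log2$.

For the converse, assume $\lambda=\lambda(T)<\infty$ and fix an ergodic measure $\nu$ on $2^X$. By the variational principle, it suffices to prove $h_\nu\le\lambda\log 2$.

Let $A$ be a random set with law $\nu$. Let $A\mapsto z$ be the map to the Pinsker factor $(Z,\mu,S)$, the largest factor of zero entropy, and write $\nu=\int\nu_z\,d\mu(z)$. For a finite measurable partition $\alpha$ of $2^X$, let $\alpha_n$ denote the atom containing $T^nA$. We use two standard facts from the Rokhlin–Sinai theory ([RS]; see [G, Chapter 18]).

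* **(P1)** The numbers $\frac1nH(\alpha_0,\dots,\alpha_{n-1}\mid z)$ decrease to the entropy $h(\alpha)$ of the process. This entropy is positive unless $\alpha_0$ is a function of $z$.
* **(P2)** For almost every $z$, each of the two one-sided tail $\sigma$-algebras of $(\alpha_n)$ is trivial under $\nu_z$. In particular, the conditional mutual information $I(\alpha_0;(\alpha_n)_{n\le-g}\mid z)$ tends to $0$ as $g\to\infty$.

Put
$$q_z(x)=\nu_z\{A:x\in A\}.$$
This function is jointly Borel. After discarding an invariant null set of $z$, we have $q_{Sz}(Tx)=q_z(x)$ for all $x$.

We will show that $A$ avoids $\{q_z=0\}$ and that $\{0<q_z<1\}$ is countable, with intensity at most $\lambda$. Each point of the latter set then carries at most one bit.

### 3.1. Points of conditional probability zero

**Proposition 3.1.** *Almost surely, the set $A^\circ=\{x\in A:q_z(x)=0\}$ is empty.*

The idea is to take $k$ conditionally independent copies of $A$. If $A^\circ$ were nonempty, its $k$ copies would carry entropy proportional to $k$. But they are disjoint, which lets us encode that information by colouring an isolated set with $k+1$ colours.

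*Proof.* Suppose not. Note that $(TA)^\circ=T(A^\circ)$. Consider the events $\{A^\circ\cap U\ne\emptyset\}$ for $U$ in a countable base of $X$.

If all these events depended only on $z$, then $\overline{A^\circ}$ would be $\nu_z$-almost surely a fixed closed set. That set is almost surely contained in $A$, so $q_z=1$ on it. This would force $A^\circ=\emptyset$.

So there is an open set $U$ for which $E=\{A:A^\circ\cap U\ne\emptyset\}$ is not determined by $z$. By (P1), the process $1_E(T^nA)$ has entropy $h_0>0$. Choose measurably a point $a(A)\in A^\circ\cap U$ for each $A\in E$. We will prove that
$$kh_0\le2\lambda\log(k+1)\qquad\text{for every }k\ge1, \tag{3.1}$$
which is impossible.

Fix $k$ and $0<\eta<1/6$. Let $\mathbf A=(A_1,\dots,A_k)$ consist of copies of $A$ that are independent conditionally on their common value of $z$.

**Step 1: a partition.** Let $\mathbf A'$ be another such tuple, independent of $\mathbf A$ given $z$. If $A_i'\in E$, then $q_z(a(A_i'))=0$. Hence, almost surely,
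$$d\Big(a(A_i'),\ (X\setminus U)\cup\bigcup_jA_j\cup\bigcup_{j\ne i}A_j'\Big)>0\quad\text{for all $i$ with }A_i'\in E. \tag{3.2}$$
Choose $\varepsilon>0$ so that, with probability at least $1-\eta$, all these distances exceed $5\varepsilon$.

Let $\alpha$ be a finite partition of $2^X$ refining $\{E,E^c\}$ whose atoms have Hausdorff diameter less than $\varepsilon$. We also require the image under $a$ of each atom inside $E$ to have diameter less than $\varepsilon$. A *cell* is a product of $k$ atoms.

Call an ordered pair of cells *good* if the distances in (3.2) exceed $3\varepsilon$ for all pairs of tuples in those cells. Then
$$\mathbb P(\text{the cells of }\mathbf A,\mathbf A'\text{ form a good pair})\ge1-\eta. \tag{3.3}$$

Let $\xi_n$ be the cell of $T^n\mathbf A$, and put $\zeta_n=(1_E(T^nA_i))_{i\le k}$. Thus $\zeta_n$ is a function of $\xi_n$. For an interval $b$ of times, write $\xi[b]$ and $\zeta[b]$ for the corresponding strings.

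**Step 2: nearly independent blocks.** By (P2), choose $g\ge 1$ with $I(\xi_0;(\xi_n)_{n\le-g}\mid z)\le\eta^2$. Put $\tau=\eta^2/(2g)$. By (P1), choose $L$ with
$$H(\xi_0,\dots,\xi_{L-1}\mid z)\le L\,(kh(\alpha)+\tau).$$

For any $M$, cut $[0,2ML)$ into $2M$ blocks of length $L$. Let $i_m$ be the average, over all orderings $b_1,\dots,b_{2M}$ of the blocks, of
$$I(\xi[b_m];\xi[b_1],\dots,\xi[b_{m-1}]\mid z).$$
As in the proof of Han's inequalities, $i_m$ is nondecreasing in $m$ by symmetry. The chain rule and (P1) give $\sum_m i_m\le2ML\tau$. Therefore $i_M\le2L\tau$.

So there is a set $R$ of $M$ blocks such that, writing $O_b=\big(z,(\xi[b'])_{b'\in R\setminus\{b\}}\big)$,
$$\sum_{b\in R}I(\xi[b];O_b\mid z)\le2ML\tau. \tag{3.4}$$

For $n\in b$, let $\pi_n$ be the list of the $\xi_{n'}$ with $n'\in b$, $n'<n$ and $n'\equiv n\pmod g$. Then
$$I(\xi_n;O_b\mid z)\le I(\xi_n;\pi_n\mid z)+I(\xi_n;O_b\mid\pi_n,z).$$
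The first term is at most $\eta^2$. Over each residue class, the second terms sum to at most $I(\xi[b];O_b\mid z)$. Hence
$$\frac1{ML}\sum_{b\in R}\sum_{n\in b}I(\xi_n;O_b\mid z)\le\eta^2+2g\tau=2\eta^2. \tag{3.5}$$

For $b\in R$, let $\mathbf A^b$ be a copy of $\mathbf A$ that has the same value of $O_b$ and is conditionally independent of $\mathbf A$ given $O_b$. Call $n\in b$ *good* if the cells of $T^n\mathbf A$ and $T^n\mathbf A^b$ form a good pair. Otherwise call it *bad*, and let $p_n$ be the probability that $n$ is bad.

By Pinsker's inequality and (3.5), the law of $\xi_n$ given $O_b$ is on average within $\eta$, in total variation, of its law given $z$. For the product of each law with itself the bound is $2\eta$. Comparison with (3.3) gives
$$\frac1{ML}\sum_{b\in R}\sum_{n\in b}p_n\le3\eta. \tag{3.6}$$

**Step 3: an isolated set.** Put $K=A_1\cup\dots\cup A_k$. For $b\in R$, let $V_b$ be the open set of points $x$ such that

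* $d(T^nx,T^nK)>3\varepsilon$ for some $n\in b$, and
* $d(T^nx,T^nK)<\varepsilon$ for all $n$ in the other blocks of $R$.

Let $d_b(x,x')=\max_{n\in b}d(T^nx,T^nx')$. By greedy selection from a fixed dense sequence in $X$, choose a finite set $W_b\subset V_b$ whose points are at $d_b$-distance at least $\varepsilon$ from each other, and such that every point of $V_b$ is at $d_b$-distance at most $\varepsilon$ from $W_b$. The set $W_b$ is a measurable function of $\mathbf A$.

Choose $\varepsilon'\le\varepsilon$ so that $d(x,x')<\varepsilon'$ implies $d(T^nx,T^nx')<\varepsilon$ for $|n|<L$. This choice does not depend on $M$.

Take $x\in W_b$ and a time $n\in b$ with $d(T^nx,T^nK)>3\varepsilon$. At that time, $x$ is at distance at least $\varepsilon'$ from the other points of $W_b$, and more than $2\varepsilon$ from the points of every other $W_{b'}$. So the $W_b$ are disjoint and their union is $(2ML,\varepsilon')$-isolated. Thus
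$$\sum_{b\in R}|W_b|\le D(2ML,\varepsilon'). \tag{3.7}$$

**Step 4: encoding.** Fix $b\in R$. For each good $n\in b$ and each $i$ with $T^nA_i^b\in E$, consider the point
$$x=T^{-n}a(T^nA_i^b)\in(A_i^b)^\circ .$$
This point lies in $V_b$. The first condition holds because $n$ is good. The second holds because $A_i^b$ and $A_i$ visit the same atoms during the other blocks of $R$.

Give colour $i$ to the first point of $W_b$ at $d_b$-distance at most $\varepsilon$ from $x$. That point cannot also receive a colour $j\ne i$. Otherwise $d(T^nx,T^nA_j^b)\le2\varepsilon$, contradicting the goodness of $n$. Give all remaining points of $W_b$ colour $0$.

For good $n\in b$ and $1\le i\le k$, we have
$$T^nA_i^b\in E\iff\text{some $v\in W_b$ of colour $i$ satisfies }d(T^nv,X\setminus U)>\varepsilon .$$
The forward implication follows from goodness. For the reverse one, $v$ is at $d_b$-distance at most $\varepsilon$ from some $x\in(A_i^b)^\circ$, and then $T^nx\in U$.

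Let $\zeta^b$ be the string $\zeta[b]$ computed from $\mathbf A^b$. We have shown that $\zeta^b$ is determined by $\mathbf A$, the colouring, the set of bad times, and the values of $\zeta^b$ at bad times. With $H_2$ the binary entropy function, this gives
$$H(\zeta^b\mid\mathbf A)\le\mathbb E|W_b|\log(k+1)+\sum_{n\in b}\big(H_2(p_n)+p_nk\log2\big).$$
On the other hand, conditional independence and (P1) give
$$H(\zeta^b\mid\mathbf A)=H(\zeta[b]\mid O_b)\ge Lkh_0-I(\xi[b];O_b\mid z).$$
Sum over $b\in R$, and use (3.4), (3.6), (3.7) and the concavity of $H_2$:
$$kh_0-2\tau\le\frac{D(2ML,\varepsilon')}{ML}\log(k+1)+H_2(3\eta)+3\eta k\log2 .$$
Letting $M\to\infty$ and then $\eta\to0$ proves (3.1). ∎

### 3.2. Points of intermediate conditional probability

Put $N_z=\{x:0<q_z(x)<1\}$.

**Proposition 3.2.** *There are countably many measurable maps $\phi_i:B_i\to X$, with $B_i\subset Z$ and $\sum_i\mu(B_i)\le\lambda$, such that for almost every $z$,*
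$$N_z=\{T^{-n}\phi_i(S^nz):\ i\ge 1,\ n\in\mathbb Z,\ S^nz\in B_i\}.$$

*Proof.* Call a measurable map $\phi:B\to X$, $B\subset Z$, *admissible* if there is $\eta>0$ with $\eta\le q_z(\phi(z))<1$ for all $z\in B$. Write $x_n(z)=T^{-n}\phi(S^nz)$ for its members. We claim that, for almost every $z$,
$$x_{n_l}(z)\to x\ \text{ and }\ |n_l|\to\infty\quad\Longrightarrow\quad q_z(x)=1. \tag{3.8}$$

Indeed, the events $\{S^nz\in B,\ x_n(z)\in A\}$ are the translates of a single event, so (P2) applies to their indicators. Fix $z$ for which both tails are trivial. Pass to a subsequence on which $n_l$ has constant sign. The event that $x_{n_l}(z)\in A$ for infinitely many $l$ is a tail event. Its $\nu_z$-probability is at least $\eta$, hence equal to $1$. On this event $x\in A$, because $A$ is closed. This proves (3.8).

Consequently, a finite list of admissible maps whose members are almost surely distinct is a discrete marking. By Lemma 2.1, its intensity is at most $\lambda$.

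Choose admissible maps $\phi_1,\phi_2,\dots$ successively, keeping all members distinct and allowing empty domains. At each stage take $\mu(B_i)$ to be at least half the supremum of the available values. Then $\sum_i\mu(B_i)\le\lambda$, so $\mu(B_i)\to0$. All members lie in $N_z$.

Suppose that they fail to exhaust $N_z$ on a set of positive measure. Measurable selection gives an admissible $\phi:B\to X$, with $\mu(B)>0$, such that $\phi(z)$ is not a member of any $\phi_i$ at $z$. By equivariance, the same holds for all its members $x_n(z)$.

By (3.8), the family $x_n(z)$ takes each value only finitely often, so each value has a first occurrence. Therefore the translates of
$$B'=\{z\in B:\ x_n(z)\ne x_0(z)\text{ for all }n<0\text{ with }S^nz\in B\}$$
cover $B$ up to a null set, and $\mu(B')>0$. The members of $\phi|_{B'}$ are distinct. So $\phi|_{B'}$ was available at every stage, contradicting $\mu(B_i)\to0$. ∎

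### 3.3. Conclusion

The set $\{q_z=1\}$ has a countable dense subset, so it is $\nu_z$-almost surely contained in the closed set $A$. By Proposition 3.1, almost surely
$$A=\{q_z=1\}\cup(A\cap N_z).$$

Let $\alpha^i$ be the two-set partition defined by the event $\{z\in B_i,\ \phi_i(z)\in A\}$. By Proposition 3.2, the Pinsker factor and the translates of the $\alpha^i$ determine $A$. Since the Pinsker factor has zero entropy, (P1) gives
$$h_\nu\le\sum_ih(\alpha^i)\le\sum_iH(\alpha^i\mid z)\le\sum_i\mu(B_i)\log2\le\lambda\log2 .$$
This proves Theorem A. ∎

## 4. Proofs of Theorems B and C

### Proof of Theorem B

Suppose $\lambda(T)>0$. The proof of Lemma 2.1 gives $\varepsilon$, an index $i$, and an invariant measure on $Y_\varepsilon$ with $\mu(B_i)>0$. For $y\in B_i$ put $x=y_{i,0}$. By (2.1), for every $n\ne0$ either $y_{i,n}=*$ or $d(T^nx,y_{i,n})\ge\varepsilon$. Hence $(x,y)$ is not recurrent.

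Conversely, suppose the recurrence condition fails for $(Y,S,\mu)$. Give $X\times Y$ the maximum metric. Its non-recurrent points form the union, over rational $\varepsilon>0$, of the compact sets
$$\{v:\ d((T\times S)^nv,v)\ge\varepsilon\text{ for all }n\ne0\}.$$
One of these contains a compact set $W$ of diameter at most $\varepsilon/2$ whose projection $B\subset Y$ has positive measure. Choose a measurable $\phi:B\to X$ with $(\phi(y),y)\in W$.

If $n\ne0$ and $y,S^ny\in B$, then $d(y,S^ny)\le\varepsilon/2$. Applying $(T\times S)^{-n}$ to $(\phi(S^ny),S^ny)$ must therefore move the first coordinate by at least $\varepsilon$. It follows that
$$d(T^{-n}\phi(S^ny),\phi(y))\ge\varepsilon/2 .$$
So $\phi$ is a discrete marking and $\lambda(T)>0$. Theorem A completes the proof. ∎

This contains Naghmouchi's theorem, since a distal point paired with a forward recurrent point is recurrent [F, Theorem 9.11].

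### Proof of Theorem C

Fix a discrete marking $(\phi_i)$ over $(Y,\mu,S)$. Let $A(y)$ be the closure of its members at $y$. Then $A(Sy)=TA(y)$, and every member is an isolated point of $A(y)$. Put
$$p(x)=\mu\{y:x\in A(y)\},\qquad\sigma=\sum_i(\phi_i)_*(\mu|_{B_i}).$$
The intensity is $\sigma(X)$. The function $p$ is $T$-invariant, and it is upper semicontinuous by Fatou's lemma. So $p$ takes the same value at any two points with the same orbit closure.

Since the members are distinct, the probability that $x$ is a member equals
$$\bar\sigma(x)=\sum_{n\in\mathbb Z}\sigma(\{T^nx\})\le p(x).$$

Suppose $x'$ is a limit of points $T^{n_l}x\ne x'$. With probability at least $p(x)$, infinitely many of these points lie in $A(y)$. In that case $x'$ is a non-isolated point of $A(y)$, so it is not a member. Thus
$$p(x')\ge p(x)+\bar\sigma(x'). \tag{4.1}$$

It follows that *$\sigma$ has no atom at a recurrent point*. For periodic points this follows from $\bar\sigma\le1$. For other recurrent points, take $x'=x$ in (4.1).

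The next lemma amplifies intensity. It rests on the familiar fact that a suitable threshold function of $k$ independent bits has at least of order $\sqrt k$ pivotal bits on average.

**Lemma 4.1.** *Let $\phi$ be the restriction of some $\phi_i$ to a set $B$ of positive measure. If $\phi$ has non-atomic distribution and $p\circ\phi$ is constant, then $\lambda(T)=\infty$.*

*Proof.* Let $p_0$ be the constant, and fix $k$. By Chebyshev's inequality, a binomial variable with parameters $(k-1,p_0)$ takes some value $m$ with probability at least $1/(4\sqrt k)$.

On $(Y^k,\mu^k)$ with the diagonal action, define $\psi_j(\mathbf y)=\phi(y_j)$, for $1\le j\le k$, on the set
$$\{\mathbf y:\ y_j\in B,\text{ and }\phi(y_j)\in A(y_l)\text{ for exactly $m$ indices }l\ne j\}.$$
By Fubini's theorem, this marking has intensity at least $\mu(B)\sqrt k/4$.

Its members are almost surely distinct. For members of the same $\psi_j$, this follows from discreteness of $\phi$. For members of different $\psi_j$, it follows from independence and non-atomicity.

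Every member lies in exactly $m+1$ of the closed sets $A(y_1),\dots,A(y_k)$. A member $x$ of $\psi_j$ has a neighbourhood that meets $A(y_j)$ only in $x$ and misses every $A(y_l)$ not containing $x$. Any other point of this neighbourhood lies in at most $m$ of the sets, so it is not a member.

The new marking is therefore discrete. Apply Lemma 2.1 and let $k\to\infty$. ∎

Write $w=w(T)$. A finite set as in the definition of $w$ gives a discrete marking over the one-point system. Hence $\lambda(T)\ge w$, and we may assume $w<\infty$.

**The non-recurrent points have $\sigma$-measure at most $w$.** Put
$$X_\varepsilon=\{x:d(T^nx,x)\ge\varepsilon\text{ for all }n\ne0\}.$$
If two distinct points of $X_\varepsilon$ are less than $\varepsilon/2$ apart, neither lies in the orbit closure of the other. Since $w<\infty$, each $X_\varepsilon$ is finite. So there are only countably many non-recurrent orbits.

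Inclusion of closures is a partial order on these orbits. It is antisymmetric because a non-recurrent orbit is exactly the set of isolated points of its closure. Antichains have size at most $w$, so by Dilworth's theorem [D] any finite set of these orbits is a union of at most $w$ chains.

Consider a chain represented by $x_1,\dots,x_l$, with decreasing orbit closures. By (4.1),
$$\sum_j\bar\sigma(x_j)\le p(x_1)+\sum_{j>1}\big(p(x_j)-p(x_{j-1})\big)\le1 .$$
This proves the assertion.

**The recurrent points.** They form a Borel set on which $\sigma$ is non-atomic. If this set is countable, it has measure zero.

Suppose only that the recurrent points have countably many orbit closures. Then $p$ takes countably many values on them. If they have positive $\sigma$-measure, Lemma 4.1 gives $\lambda(T)=\infty$.

If they have measure zero for every discrete marking, then every intensity is at most $w$, so $\lambda(T)=w$. In a minimal system all points are recurrent, so $w=0$. Theorem C now follows from Theorem A. ∎

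**Corollary 4.2.** *Let $X$ be a minimal subshift with $P(n)$ words of length $n$. If $\liminf P(n)/n<\infty$, then $h(2^X)=0$.*

*Proof.* We have $D(n,2^{-R})\le P(n+2R)$, so $\lambda(T)<\infty$. Apply Theorems A and C. ∎

This covers primitive substitutions and the natural codings of minimal interval exchanges, including the weakly mixing ones.

## 5. Proof of Theorem D

A fixed point and the full shift give the values $0$ and $\infty$. Fix $\beta\in(0,\infty)$ and put $\gamma=1/\beta$. By Theorem A, it suffices to construct a transitive binary subshift with $\lambda(T)=\beta$.

Write $[m]=\{0,\dots,m-1\}$. Coordinates of $\mathbb Z^m$ are indexed by $[m]$, the standard basis is $(e_j)$, inequalities are coordinatewise, and $|f|=\sum_j|f_j|$. We identify binary sequences with subsets of $\mathbb Z$.

### 5.1. The subshift

For $r\ge1$ let $G_r=\mathbb Z^{2^r}\times\mathbb Z\times\mathbb Z$, a group with $c_r=2^r+2$ coordinates. A *move of level $r$* is a triple $(j,f,k)$ with
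$$0\le j\le k<2^r,\qquad f\in\mathbb Z^{2^r},\qquad f\ge e_j,\qquad|f|\le\gamma(k-j+1)+1. \tag{5.1}$$
In particular, $(j,e_j,k)$ is a move whenever $j\le k$. Let $L_r$ be $r$ times the number of moves of level $r$.

For $j\in[2^r]$, let $P^r_j\subset G_r\times[2^r]$ consist of the *root* $(0,j)$ and all the elements
$$\big((f,k-j,\ell),\,k\big),\qquad(j,f,k)\text{ a move},\quad\ell\in[L_r].$$
We call the component in $G_r$ the *position*. Distinct elements of $P^r_j$ have distinct positions. Choose an integer $b_r\ge1$ such that all coordinates of all these positions lie in $[0,b_r]$.

We transfer the positions to $\mathbb Z$ by a mixed-radix expansion. Put
$$M_r=2^{r+1}c_rb_r,\qquad Q_0=1,\qquad Q_r=Q_{r-1}M_r^{c_r},$$
$$\iota(p)=Q_{r-1}\sum_{i<c_r}p_iM_r^i\qquad(p\in G_r).$$
Define finite subsets of $\mathbb Z$, the *words of level $r$*, by
$$u^0_0=\{0\},\qquad u^r_j=\bigcup_{(p,k)\in P^r_j}\Big(\iota(p)+u^{r-1}_{\lfloor k/2\rfloor}\Big). \tag{5.2}$$
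For each position $p$ we have $\iota(p)+Q_{r-1}\le(b_r+1)Q_r/M_r$. By induction,
$$0\in u^r_j\subset[0,2^{-r}Q_r). \tag{5.3}$$

The words of a given level are distinct. Indeed, the multiples of $Q_{r-1}$ in $u^r_j$ determine the positions in $P_j^r$, and the largest value of their coordinate $k-j$ is $2^r-1-j$.

Iterating (5.2) writes $u_j^r$, for $s\le r$, as a union of translates of level-$s$ words by distinct multiples of $Q_s$. We call these translates its *level-$s$ constituents*.

Since $u^{r+1}_{2j}\cap[0,Q_r)=u^r_j$, the increasing union $x^r_j=\bigcup_{i\ge0}u^{r+i}_{2^ij}$ satisfies
$$x^r_j\cap(-\infty,Q_r)=u^r_j. \tag{5.4}$$

Let $X$ be the orbit closure of $x^0_0$. Every word of level $r\ge1$ occurs as a non-root constituent of $u_0^{r+1}$, with gaps of length at least $Q_r/2$ on both sides. So every $x^r_j$, including $x_0^0$, is a limit point of the forward orbit of $x_0^0$. Thus $X$ is transitive and contains all the $x_j^r$.

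By compactness, for every $r$, each $x\in X$ is a union of translates of level-$r$ words whose starting points are distinct and congruent modulo $Q_r$.

### 5.2. The upper bound $\lambda(T)\le\beta$

Fix $R$, and take $r\ge2$ with $Q_{r-1}>4R$. The $O(1)$ terms below may depend on $R$ and $r$, but not on $N$.

Let $F$ be $(N,2^{-R})$-isolated. Each $x\in F$ differs from every other point of $F$ on its *window* $[t_x-R,t_x+R]$. Fix a decomposition of each $x$ into level-$r$ constituents, and hence into level-$(r-1)$ constituents.

By (5.3), the window of $x$ meets at most one level-$(r-1)$ constituent of $x$. If there is one, call it the *private constituent* of $x$. No other point of $F$ has this constituent, since such a point would agree with $x$ on the window.

The private constituent lies in a level-$r$ constituent $n_x+u^r_{j_x}$ and corresponds to an element of $P^r_{j_x}$. We count the points of $F$ in three classes.

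**Points with an empty window.** Their times $t_x$ are distinct. Any one of these points must meet the windows of all the others. By (5.3), their number is at most
$$(2^{-r}+2R/Q_r)N+O(1).$$

**Points whose private constituent is not a root.** Fix the corresponding move $(j,f,k)$. Each such $x$ has the word $u^{r-1}_{\lfloor k/2\rfloor}$ as a constituent at every point of the arithmetic progression
$$\{n_x+\iota(f,k-j,\ell):\ell\in[L_r]\}.$$
These progressions have a common difference, and each has a point belonging to none of the others.

Among three intervals with a common point, one is covered by the other two. Hence no integer lies in three of these progressions, and there are at most $2N/L_r+O(1)$ of them. Summing over all moves gives $2N/r+O(1)$.

**Points whose private constituent is a root.** Let $\mathcal T_j$ be the set of the numbers $n_x$ for such points with $j_x=j$. For fixed $j$ these numbers are distinct, so this class has $\sum_j|\mathcal T_j|$ points.

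For $\theta\in[0,1)$ put $k_i=\lfloor\beta(i+\theta)\rfloor$, for those integers $i\ge0$ with $k_i<2^r$. Put
$$a_i=\Big(\sum_{l<i}e_{k_l},\ k_i,\ 0\Big)\in G_r.$$
If $i<i'$, then $i'-i\le\gamma(k_{i'}-k_i+1)$. So $(a_{i'}-a_i,k_{i'})$ is a non-root element of $P^r_{k_i}$.

It follows that the sets $\mathcal T_{k_i}-\iota(a_i)$ are pairwise disjoint. Otherwise there would be $i<i'$, $n_x\in\mathcal T_{k_i}$ and $n_{x'}\in\mathcal T_{k_{i'}}$ with $n_{x'}=n_x+\iota(a_{i'}-a_i)$. Then $x\ne x'$, and $x$ would have the private constituent of $x'$.

Thus $\sum_i|\mathcal T_{k_i}|\le N+O(1)$, uniformly in $\theta$. Averaged over $\theta$, each $j\in[2^r]$ occurs $\gamma$ times among the $k_i$. Hence
$$\sum_j|\mathcal T_j|\le\beta N+O(1).$$

Add the three bounds, divide by $N$, and let $N\to\infty$ and then $r\to\infty$. This proves $\lambda(T)\le\beta$.

### 5.3. A random construction

The matching lower bound comes from a random union of high-dimensional simplices. For each $j$, we select the uncovered points just outside the $j$-th coordinate facet, using simplices whose size grows slowly with $j$.

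**Lemma 5.1.** *For every $\eta>0$ there is $\delta>0$ with the following property. For all large $m$ there is a random set $\mathcal S\subset\mathbb Z^m\times[m]$, with law invariant under translations by $\mathbb Z^m$, such that*
$$\sum_{j\in[m]}\mathbb P\big((0,j)\in\mathcal S\big)\ge\beta-\eta,$$
*and no two elements $(v,j),(v',j')$ of $\mathcal S$ satisfy either of these conditions:*

1. *$v=v'$ and $0<|j-j'|\le\delta m$;*
2. *$v'-v\ge e_j$ and $|v'-v|\le\gamma(j'-j)+\delta m$.*

*Proof.* Take parameters $\kappa,K,\delta>0$, and put $s_j=m^2/K+\gamma j$. Define subsets of $\mathbb Z^m$ by
$$C_j=\{u:\ u_i\ge1\text{ for all }i,\ \ |u|\le s_j+\delta m\},$$
$$J_j=\{u:\ u_j=0,\ \ u_i\ge1\text{ for }i\ne j,\ \ |u|\le s_j\},$$
$$F_j=C_j\cup\bigcup_{i\in[m],\ |i-j|\le\delta m}J_i .$$
Declare the points of $\mathbb Z^m$ to be *centres* independently, each with probability
$$\rho=\kappa\Big/\binom{\lfloor s_0\rfloor}m .$$
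Put $(v,j)$ in $\mathcal S$ if exactly one centre $c$ satisfies $v-c\in F_j$, and that centre satisfies $v-c\in J_j$.

Suppose $(v,j)\in\mathcal S$, with centre $c$. If $(v',j')$ satisfies condition 1, then $v'-c\in J_j\subset F_{j'}\setminus J_{j'}$. If it satisfies condition 2, then all coordinates of $v'-c$ are positive and
$$|v'-c|\le s_j+\gamma(j'-j)+\delta m=s_{j'}+\delta m,$$
so $v'-c\in C_{j'}\subset F_{j'}\setminus J_{j'}$. In either case $(v',j')\notin\mathcal S$.

It remains to estimate the probabilities. We have
$$|C_j|=\binom{\lfloor s_j+\delta m\rfloor}m,\qquad |J_j|=\binom{\lfloor s_j\rfloor}{m-1}.$$
Let $m\to\infty$ with the parameters fixed, so that $\rho\to0$. For $s=\lfloor s_0\rfloor$ and integers $0\le a=O(m)$,
$$\binom{s+a}m\Big/\binom sm=\prod_{i<m}\Big(1+\frac a{s-i}\Big)=(1+o(1))e^{Ka/m},$$
$$\binom{s+a}{m-1}\Big/\binom{s+a}m=(1+o(1))\frac Km.$$
Put $y_j=\kappa e^{K\gamma j/m}$ and $\Theta=e^{K\delta}+2K\delta e^{K\gamma\delta}$. Uniformly in $j$,
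$$\rho|J_j|=(1+o(1))\frac Kmy_j,\qquad\rho|F_j|\le(1+o(1))\,\Theta y_j .$$
Since $\mathbb P((0,j)\in\mathcal S)=|J_j|\,\rho(1-\rho)^{|F_j|-1}$, we obtain
$$\liminf_{m\to\infty}\sum_j\mathbb P((0,j)\in\mathcal S)\ge\lim_{m\to\infty}\frac Km\sum_jy_je^{-\Theta y_j}=\beta\int_\kappa^{\kappa e^{K\gamma}}e^{-\Theta y}\,dy .$$
Choose $\kappa$ small, then $K$ large, and finally $\delta$ small, so that $\Theta$ is close to $1$. The right side then exceeds $\beta-\eta$. ∎

### 5.4. The lower bound $\lambda(T)\ge\beta$

Fix $0<\eta<\min(1,\beta)$ and take $\delta$ from Lemma 5.1. Fix $s\ge1$ with
$$2^{-s}\le\eta,\qquad(2\gamma+1)2^{-s}\le\delta .$$
Let $r>s$ be large, and put $m=2^r$.

For $s<i\le r$, define a homomorphism $\psi:G_i\to\mathbb Z^m$ by discarding the last two coordinates and repeating each of the others $2^{r-i}$ times:
$$\psi(f,*,*)_j=f_{\lfloor2^{i-r}j\rfloor}.$$
Every $n\in[Q_r]$ has a unique expansion
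$$n=n_0+\sum_{i=s+1}^r\iota(n_i),$$
where $n_0\in[Q_s]$ and $n_i\in G_i$ has coordinates in $[M_i]$. Put $\Psi(n)=\sum_{i=s+1}^r\psi(n_i)$.

Call $n$ *safe* if, for each $i>s$, all coordinates of $n_i$ are less than $M_i-b_i$. The proportion of unsafe $n$ is at most $\sum_{i>s}c_ib_i/M_i\le\eta$. Every safe $n$ satisfies $n+Q_s\le Q_r$.

By linearity of expectation, some realization of $\mathcal S$ makes
$$\mathcal S'=\{(n,j):\ n\text{ safe},\ (\Psi(n),j)\in\mathcal S\}$$
have at least $(1-\eta)(\beta-\eta)Q_r$ elements. We claim that the points $n+x^r_j\in X$, for $(n,j)\in\mathcal S'$, are distinct and form a $(Q_r,2^{-Q_s})$-isolated set, with $n$ as the time of $n+x_j^r$.

Suppose $(n,j),(n',j')\in\mathcal S'$, and $n+x_j^r$ agrees with $n'+x^r_{j'}$ on $[n'-Q_s,n'+Q_s)$. We must show that $(n,j)=(n',j')$.

On this interval the second set is $n'+u^s_a$, where $a=\lfloor2^{s-r}j'\rfloor$. By (5.4), the first set agrees there with $n+u^r_j$. So $n+u_j^r$ contains $n'$ and none of the preceding $Q_s$ integers. Hence $n'$ is the start of one of its level-$s$ constituents, and that constituent is $n'+u^s_a$.

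Since words of the same level are distinct, (5.2) gives elements $(p_i,k_i)\in P^i_{j_i}$, for $s<i\le r$, with
$$j_r=j,\qquad j_{i-1}=\lfloor k_i/2\rfloor,\qquad j_s=a,\qquad n'=n+\sum_i\iota(p_i).$$
Because $n$ is safe, this addition involves no carries. Therefore
$$\Psi(n')-\Psi(n)=\sum_i\psi(p_i).$$

Suppose first that every $(p_i,k_i)$ is a root. Then $n=n'$ and $\lfloor2^{s-r}j\rfloor=a$, so $|j-j'|<2^{-s}m\le\delta m$. Since condition 1 of Lemma 5.1 is excluded, $j=j'$.

Otherwise, take the largest $i$ for which $(p_i,k_i)$ is not a root. For this $i$ we have $j_i=\lfloor2^{i-r}j\rfloor$, so (5.1) gives $\psi(p_i)\ge e_j$. All other summands are nonnegative, and hence $\Psi(n')-\Psi(n)\ge e_j$.

Moreover, for every $i$, (5.1) and the inequality $k_i\le2j_{i-1}+1$ give
$$|\psi(p_i)|\le\gamma\big(2^{r-i+1}j_{i-1}-2^{r-i}j_i\big)+(2\gamma+1)2^{r-i}.$$
The sum telescopes:
$$|\Psi(n')-\Psi(n)|\le\gamma(2^{r-s}a-j)+(2\gamma+1)2^{r-s}\le\gamma(j'-j)+\delta m .$$
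This is the excluded condition 2. The claim follows.

We have shown that $D(Q_r,2^{-Q_s})\ge(1-\eta)(\beta-\eta)Q_r$ for all large $r$, with $s$ fixed. Letting $r\to\infty$ and then $\eta\to0$ gives $\lambda(T)\ge\beta$. Together with §5.2 and Theorem A, this yields $h(2^X)=\beta\log2$. ∎

## 6. The conjecture on components

Akin, Auslander and Nagar [AAN, §4] conjectured that if $C$ is a transitive point of $2^X$, then the supremum of the diameters of the components of $T^nC$ tends to zero. Their construction of a countable transitive set, run over a connected alphabet, gives a counterexample.

Let $T$ be the shift on $X=[0,1]^{\mathbb Z}$. Let $(K_k)$ be a dense sequence in $2^X$ that includes $X$ and repeats every term infinitely often. Let $K_k'$ be the projection of $K_k$ to the coordinates $[-k,k]$.

Choose disjoint intervals $I_k=[n_k-k,n_k+k]\subset\mathbb N$, and a point $c\in X$ with $(T^{n_k}c)|_{[-k,k]}\in K_k'$ for all $k$. Put
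$$C_k=\{x:\ x=c\text{ off }I_k,\ \ (T^{n_k}x)|_{[-k,k]}\in K'_k\},\qquad C=\bigcup_kC_k .$$
The set $C$ is compact, because the compact sets $C_k$ contain $c$ and converge to $\{c\}$. The projection of $T^{n_k}C$ to $[-k,k]$ is exactly $K_k'$, so $C$ is a transitive point.

Whenever $K_k=X$, the set $T^{n_k}C$ contains an arc along which the zeroth coordinate runs through $[0,1]$. This happens for infinitely many $k$, so the conjecture is false.
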